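\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\IM}{\mathring{M}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A volume argument for the properness of the bending map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Lecuire's theorem that the bending map is proper on the space of geometrically finite metrics of a $3$-manifold. Compressible boundary and cusps of both ranks are allowed. In place of actions on real trees, we use an area bound to show that the holonomies converge on a subgroup of finite index.
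\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact, connected, oriented $3$-manifold whose interior $\IM$ carries a complete hyperbolic metric. Write $\partial M=S\sqcup T$, where $T$ is the union of the tori, and assume $S\neq\emptyset$. Let $\GF(M)$ be the set of isotopy classes of geometrically finite metrics on $\IM$ that are not Fuchsian, that is, whose convex core is three-dimensional. A sequence $(\sigma_n)$ converges to $\sigma$ in $\GF(M)$ if $\phi_n^*\sigma_n\to\sigma$ uniformly on compact sets, for some diffeomorphisms $\phi_n$ isotopic to the identity. The boundary of the convex core of $\sigma$ is bent along a measured lamination. Adding a closed leaf of weight $\pi$ for each rank one cusp, we obtain the \emph{bending lamination} $b(\sigma)\in\ML(S)$.

Bonahon--Otal \cite{BO} and Lecuire \cite{Le1} determined the image $\CP(M)$ of $b$. It consists of the laminations $\lambda$ such that
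\begin{enumerate}[a)]
\item no closed leaf has weight greater than $\pi$;
\item $i(\lambda,\partial A)$ is bounded away from $0$ over all essential annuli $A$;
\item every essential disc $D$ satisfies $i(\lambda,\partial D)>2\pi$.
\end{enumerate}
As in \cite{Le4}, we write $\CP(M)/\CR$ for this set with the \emph{tubular topology}, which disregards weight in excess of $\pi$ (see \S\ref{s:lam}), and $b_\CR$ for the bending map with this target. This map is continuous (\cite{Le3}, with the correction explained in \cite{Le4}). Our purpose is to give a new proof of the main result of \cite{Le4}.

\begin{theorem}[Lecuire]\label{main}
The bending map $b_\CR:\GF(M)\to\CP(M)/\CR$ is proper.
\end{theorem}

In particular, on convex cocompact metrics $b$ is proper onto its image for the weak$^*$ topology. Theorem \ref{main} is an ingredient in the proofs by Dular--Schlenker \cite{DS} and Dular \cite{Du} that $b$ is injective.

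The proof in \cite{Le4} first makes the representations converge. This requires Morgan--Shalen theory, the realization of laminations in real trees, Otal's continuity theorem, and cut and paste estimates on lengths. It then uses limits of pleated surfaces and a theorem of Kleineidam to get strong convergence, and Johannson's finiteness theorem to control isotopy classes.

We use none of these. Since the bending is bounded, up to twisting about the limiting cusps, the $2$-cells of a fixed decomposition of $M$ can be mapped into the convex cores with bounded area. Take a geometric limit based on the boundary, and let $H\subset\pi_1(M)$ be the subgroup, a priori trivial, on which the holonomies converge. Translates of a cell by different cosets of $H$ show the base point disjoint portions of that cell. So the limiting cells have finite total area modulo $H$, and they enclose finite volume. As they fill the limiting convex hull, $H$ has finite index in the geometric limit. The rest of the proof rests on one proposition about curves with little bending, which prevents the hull from collapsing, controls the new cusps and fixes the isotopy class.

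Two earlier results on the bending map are used, both of which are also used in \cite{Le4}. The equality $\CP(M)=b(\GF(M))$ identifies the target: what we prove is properness onto the image. Continuity serves only to say that the preimage of a compact set is closed.

Several ideas are borrowed. Following the cells of a fixed triangulation along a degenerating sequence goes back to Thurston \cite{Th}, and was combined with degree and volume by Soma \cite{So}. Sharing a bounded mass among diverging base points is the concentration-compactness principle of Lions \cite{Li}. Removing a finite index by uniqueness of roots is classical, see \cite{JM}. The Gauss--Bonnet interpretation of b) and c) comes from \cite{BO}, and the use of slightly bent curves from \cite{Le1,Le2}. Pants decompositions with small bending are used in \cite{Le4}. A different geometric compactness argument, for quasifuchsian manifolds with particles, is given in \cite{LS}.

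Section 2 collects definitions and standard facts. Section 3 treats curves with little bending. Section 4 contains the volume argument. In Section 5 we identify the topology of the limit, and in Section 6 we deal with isotopy classes and conclude.

\section{Definitions}

We set $G=\pi_1(M)$ and fix a hyperbolic metric $s_0$ on $S$. We denote by $\tilde S$ the preimage of $S$ in the universal cover $\tilde M$. Closed curves need not be simple. An \emph{elevation} of a closed curve is a lift to $\tilde M$ of its periodic parametrization by $\R$, taken up to reparametrization.

\subsection{Measured laminations}\label{s:lam}

An arc of $S$ is \emph{generic} if it is transverse to all simple geodesics; every arc can be approximated by generic ones. Given $\lambda,\lambda_n\in\CP(M)$, let $L,L_n$ be the unions of their leaves of weight $\pi$. The tubular topology is first countable, and $\lambda_n\to\lambda$ means that for every generic arc $k$
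\[
\lambda_n(k)\to\lambda(k)\ \text{ if $k$ misses $L$},\qquad
\liminf\lambda_n(k)\geq\pi\ \text{ if $k$ crosses $L$}.
\]
Limits are unique. We write $\CN(L)$ for a thin annular neighbourhood of $L$.

\begin{lemma}\label{tub}
Suppose that $\lambda_n\to\lambda$ in the tubular topology.
\begin{enumerate}[\rm(i)]
\item If geodesic arcs $k_n$ converge to an arc $k$ with endpoints off $\lambda$, then $\liminf\lambda_n(k_n)\geq\lambda(k)$.
\item We have $i(\lambda_n,L)\to0$, and $L_n\subset L$ for large $n$.
\item There are products $t_n$ of Dehn twists about $L$ such that $(t_n^{-1}\lambda_n)$ is bounded in $\ML(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a constant generic arc, (i) follows by subdivision. In general, compare $k_n$ with a generic arc near $k$. The short arcs joining their endpoints stay away from $\lambda$, so their $\lambda_n$-measures tend to $0$. Pushing $L$ off $\lambda$ gives $i(\lambda_n,L)\to0$ for the same reason. Next, cut $S$ into $\CN(L)$ and discs by finitely many generic arcs of $\lambda$-measure less than $\pi$. Every closed geodesic not in $L$ meets one of these arcs, so eventually $L_n\subset L$.

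For (iii), take Dehn--Thurston coordinates \cite{PH} for a pants decomposition containing $L$. Curves disjoint from $L$ have bounded intersection with $\lambda_n$, so only the twist coordinates about components $d$ of $L$ can be unbounded. If $i(\lambda_n,d)>0$, a power of the Dehn twist about $d$ brings that coordinate into $[0,i(\lambda_n,d)]$. Otherwise the coordinate is the weight of $d$, which is at most $\pi$.
\end{proof}

\subsection{Curvature and cones}

The \emph{curvature} $\kappa$ of a path in $\Hp^3$ is the measure given by the variation of its unit tangent vector. A corner contributes its exterior angle. We use five standard facts.

\begin{enumerate}[(C1)]
\item The total curvature of an inscribed polygon is at most that of the path \cite{AB}.

\item A geodesic of a surface bent along $\lambda$ satisfies $d\kappa\leq\sin\alpha\,d\lambda$, where $\alpha$ is the angle at which it crosses the leaves. Indeed a leaf of weight $w$ creates a corner $2\arcsin(\sin\alpha\sin\frac w2)\leq w\sin\alpha$, and the general case follows by approximation.

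\item For every $\delta>0$ there is $\theta>0$ with the following property. A compact or bi-infinite path whose subarcs of length at most $\delta$ have curvature at most $\theta$ is $2$-bilipschitz, and stays within $\delta$ of the geodesic with the same ends (cf.\ \cite[\S I.4.2]{CEG}).

\item The geodesic cone over an arc $a$, from a finite or ideal apex, has area at most $\kappa(a)+\pi$. If $a$ is one period of a path invariant under an isometry fixing the apex, the area is at most $\kappa(a)$. Indeed, let $\alpha\in[0,\pi]$ be the angle between the path and the direction away from the apex. The area is at most $\int\sin\alpha\,ds$, and $d\alpha\leq d\kappa-\sin\alpha\,ds$.

\item Regard $2$-chains as currents, that is, as functionals on compactly supported $2$-forms, and write $\|Z\|$ for the mass (area) of $Z$. A $2$-cycle $Z$ of finite mass in $\Hp^3$ is the boundary of a unique $u\in L^1(\Hp^3)$, viewed as a $3$-current, and $\|u\|_1\leq\frac12\|Z\|$. Here $u$ is the cone over $Z$ from a point, and the bound comes from $\int_0^r\sinh^2\leq\frac12\sinh^2r$.
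\end{enumerate}

\subsection{Convex hulls}\label{s:hull}

Let $\Lambda\subset\hat\C$ be a closed set with at least two points, $\Omega$ its complement and $C\subset\Hp^3$ its convex hull. For $z\in\Omega$, one horosphere centred at $z$ touches $C$ from outside. Its tangent plane at the contact point supports $C$ and cuts off an open round disc $U(z)$ containing $z$. For a compact path $a$ in $\Omega$, set
\[
\beta_\Lambda(a)=\inf\sum_j\angle\big(U(z_{j-1}),U(z_j)\big).
\]
Here $\angle$ is the exterior dihedral angle, and the $z_j$ subdivide $a$ so finely that each piece lies in $U(z)$ for every point $z$ of that piece. Since $U(z)$ depends continuously on $(z,\Lambda)$, the number $\beta_\Lambda(a)$ is \emph{upper semicontinuous} in $(a,\Lambda)$, for the uniform and Hausdorff topologies.

Suppose that $\Lambda$ is the limit set of the holonomy group $\Gamma$ of a metric in $\GF(M)$ with bending lamination $\lambda$. The convex core $N=C/\Gamma$, its closed $1$-neighbourhood $N^+$ and the Kleinian manifold $(\Hp^3\cup\Omega)/\Gamma$ are each identified, up to isotopy, with $M\setminus(L\cup T)$; see \cite{Ma,EM}. Thus $\Omega$ is the complement in $\tilde S$ of the preimage of $L$. The construction of the bending measure from support planes (\cite[\S\S1.10--1.11]{EM}, see also \cite{KS}) gives, for a closed curve $c\subset S\setminus L$,
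\begin{equation}\label{roof}
i(\lambda,c)=\inf\{\beta_\Lambda(a): a\text{ projects to a loop homotopic to $c$ in }\Omega/\Gamma\}.
\end{equation}

\subsection{Geometric limits}\label{s:geom}

Let $\sigma_n\in\GF(M)$ have holonomy $\rho_n:G\to\Gamma_n$, for an orientation preserving developing map. We use the notation $\Lambda_n,\Omega_n,C_n,N_n$ as above. Fix $o\in\Hp^3$. Suppose that the $\rho_n$ are conjugated so that $o\in C_n$ and the injectivity radius of $\Hp^3/\Gamma_n$ at $o$ is bounded below. Along a subsequence, $\Gamma_n$ converges geometrically to a discrete torsion-free group $\Gamma_\infty$, the sets $\Lambda_n$ converge to a closed set $\Lambda_\infty$, and $C_n$ converges to the hull $C_\infty$ of $\Lambda_\infty$. We call this a \emph{thick limit}, and set $M_\infty=\Hp^3/\Gamma_\infty$ and $N_\infty=C_\infty/\Gamma_\infty$. The limit set of $\Gamma_\infty$ is contained in $\Lambda_\infty$.

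Geometric convergence provides embeddings $\psi_n$ of compact sets exhausting $M_\infty$ into $\Hp^3/\Gamma_n=\IM$, whose lifts converge smoothly to the identity of $\Hp^3$ \cite[\S E.1]{BP}.

\section{Curves with little bending}

\emph{From now on, $(\sigma_n)$ is a sequence in $\GF(M)$ whose bending laminations $\lambda_n$ converge in the tubular topology to $\lambda\in\CP(M)$.} We pass to subsequences without changing notation, and assume $L_n\subset L$.

\begin{prop}\label{straight}
There are $\eta>0$ and $n_0$ for which the following holds. Call a closed geodesic $c\subset S$ \emph{straight} if $i(\lambda_n,c)<\eta$ for some $n\geq n_0$.
\begin{enumerate}[\rm(i)]
\item Straight curves are nontrivial in $G$. Two elevations of straight curves that are invariant under the same element $g\neq1$ of $G$ coincide.
\item If $c_n\subset S$ are closed geodesics that are trivial in $G$, then $\liminf i(\lambda_n,c_n)>2\pi$.
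\end{enumerate}
\end{prop}

The proof takes place in a single manifold, the convex core $N=M\setminus(L\cup T)$ of a metric with bending lamination $\lambda$. Let $E\subset N$ be a union of small disjoint horoball neighbourhoods of the cusps, missing the bending lines. We take them so small that $E$ lies in an open collar $W$ of $\partial M$, away from the frontier of $W$.

To a closed geodesic $c\not\subset L$ of $S$ we associate a curve $c^*\subset\partial N\cup E$, homotopic to $c$ in $W$. First straighten $c\setminus L$ to complete geodesics of $\partial N$. Each crossing of $c$ with $L$ gives two rays going out to a cusp. Stop them where they finally enter $E$, and join them by a geodesic segment in $E$, which we call a \emph{bridge}. The two rays lift to vertical lines in the upper half-space, so the two corners of a bridge of length $\ell$ have exterior angle
\[
\arcsin\big(1/\cosh(\ell/2)\big)\leq\pi/2 .
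\]
With (C2), this shows that the curvature of $c^*$ comes from the crossings of $c$ with $\lambda$, and that any set of crossings contributes at most its $\lambda$-measure.

\begin{lemma}\label{compare}
Let $R,\eps>0$. For all large $n$, all $c$, and every union $J$ of at most $R$ subarcs of $c^*$ of length at most $R$,
\[
\kappa(J)\leq(1+\eps)\,i(\lambda_n,c)+\eps .
\]
\end{lemma}

\begin{proof}
Call a crossing of $c$ with $\lambda$ \emph{shallow} if its $s_0$-angle is less than a small number $\alpha$. At a shallow crossing, $c$ follows the leaf for a long time. If the leaf is not in $L$, then $c^*$ also follows it for a long time and crosses it at a small angle. If the leaf is in $L$, then $c$ winds many times around it, so the bridge is long and its corners are small. The $(\lambda\setminus L)$-measure of $J$ and the number of bridges it meets are bounded in terms of $R$. By (C2) we can therefore fix $\alpha$ so that shallow crossings contribute at most $\eps$ to $\kappa(J)$.

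Let $V$ be a closed neighbourhood of the support of $\lambda$. If $V$ is thin enough, each remaining crossing lies in a maximal subarc $k\subset V$ of $c$ of length at most $1$. As $c$ varies, these arcs form a relatively compact family. Their limits cross $\lambda$ and have endpoints off $\lambda$. By Lemma \ref{tub}(i), for large $n$ they all satisfy $\lambda(k)\leq(1+\eps)\lambda_n(k)$. Sum this inequality over the subarcs $k$ of $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{straight}]
Choose $\delta>0$ smaller than the length of every $c^*$, and such that the $2\delta$-neighbourhood of $\partial N\cup E$ in $N$ lies in $W$. Let $\theta$ be given by (C3).

(i) By Lemma \ref{compare}, we can choose $\eta$ and $n_0$ so that (C3) applies to the elevations of $c^*$ whenever $c\not\subset L$ is straight. Then $c$ is nontrivial in $G$. An element $g\neq1$ preserving an elevation of $c^*$ is loxodromic, and the elevation lies within $\delta$ of its axis. Two such elevations are thus equivariantly homotopic, through the axis, in the preimage of $W$. The corresponding closed geodesics of $\tilde S/\langle g\rangle$ are homotopic, hence equal. As for the elevations of $L$, their stabilizers are parabolic with distinct fixed points.

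(ii) Suppose that $\limsup i(\lambda_n,c_n)\leq2\pi$ along a subsequence. Lift $c_n^*$ to a closed curve $\gamma_n\subset\Hp^3$. Choose a maximal family of disjoint subarcs of $\gamma_n$ with length at most $\delta$ and curvature greater than $\theta$. It is nonempty by (C3), and has bounded cardinality by Lemma \ref{compare}. The endpoints of these subarcs span an inscribed polygon $\Pi_n$. Since (C3) applies to the complementary arcs, $\Pi_n$ is homotopic to $\gamma_n$ in $\tilde N$ within distance $\delta$ of $\gamma_n$.

We claim that $\limsup\kappa(\Pi_n)\leq2\pi$. We may assume that the number of vertices is constant, and that each arc between consecutive vertices either has bounded length or has length tending to infinity. Let $J_n\subset\gamma_n$ be the union of the bounded arcs, extended by length $R$ into the long ones. Inscribe polygonal paths in $J_n$, using its endpoints and the vertices of $\Pi_n$. By (C1) and Lemma \ref{compare}, their total curvature is at most $2\pi+o(1)$. By (C3), each endpoint of $J_n$ is within $\delta$ of a long side of $\Pi_n$ and at least $R/2$ away from the adjacent vertex. So the angles of these paths differ from those of $\Pi_n$ by an amount that tends to $0$ as $R\to\infty$, uniformly in $n$. This proves the claim.

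Fill $\Pi_n$ by the fan of geodesic triangles issuing from one vertex. At each vertex of $\Pi_n$, the angles of the triangles add up to at least the interior angle. By Gauss--Bonnet, the fan has area at most $\kappa(\Pi_n)-2\pi$, so its area tends to $0$. A triangle of small area lies close to the union of any two of its sides. As the number of triangles is bounded, the whole fan eventually lies within $\delta$ of $\Pi_n$. Then $c_n$ is null-homotopic in $W$, hence in $S$, which is absurd.
\end{proof}

\section{Convergence on a subgroup}

This section is devoted to the following statement.

\begin{prop}\label{index}
There are a thick limit and a subgroup $H\subset G$ such that:
\begin{enumerate}[\rm(i)]
\item $\rho_n|_H$ converges to a faithful representation $\rho$ whose image has finite index in $\Gamma_\infty$;
\item $\Gamma_\infty$ is geometrically finite and not Fuchsian, and its limit set is $\Lambda_\infty$.
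\end{enumerate}
\end{prop}

\subsection{The convex hulls do not collapse}

\begin{lemma}\label{fat}
In every thick limit, $C_\infty$ has nonempty interior.
\end{lemma}

\begin{proof}
Otherwise $\Lambda_\infty$ lies in a circle. Suppose first that it has two complementary intervals in this circle. Take a simple loop that crosses the circle once in each of them, and along which $U(z)$ is constant except for two rotations by $\pi$, about the geodesics spanning the two intervals. For large $n$ this loop lies in $\Omega_n$ and separates $\Lambda_n$. It projects to a curve $c_n$ that is essential in $S$ and trivial in $G$. By \eqref{roof} and semicontinuity, $\limsup i(\lambda_n,c_n)\leq2\pi$. This contradicts Proposition \ref{straight}(ii).

So $C_\infty$ is a half-plane or a plane. The area of $N_\infty$ is finite, because its compact subsets are approximated by parts of $\partial N_n$, which has area $2\pi|\chi(S)|$. This excludes the half-plane. Hence $\Gamma_\infty$ acts as a lattice on a plane, and contains a hyperbolic element $g$ preserving both sides. Choose $g_n\in\Gamma_n$ tending to $g$. After a convergent sequence of conjugations,
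\[
\Lambda_\infty=\R\cup\{\infty\},\qquad g_n(z)=e^{\ell_n}z,\qquad \ell_n\to\ell>0 .
\]

For large $n$, the paths $t\mapsto\pm\sqrt{-1}\,e^{t\ell_n}$, $t\in[0,1]$, project to disjoint simple closed curves in $\Omega_n/\langle g_n\rangle$. Since $U(z)$ is constant along the limiting paths, their images in $S$ are eventually homotopic to straight curves. By Proposition \ref{straight}(i), the two curves cobound an annulus in $\tilde S/\langle g_n\rangle$. This annulus contains no lift of $L_n$, as $g_n$ is loxodromic, so it lies in $\Omega_n/\langle g_n\rangle$. But both annuli that the curves bound in the torus $\C^*/\langle g_n\rangle$ meet the image of $\Lambda_n$, one near $1$ and the other near $-1$. This is a contradiction.
\end{proof}

\subsection{Cells of bounded area}\label{s:cells}

Choose a pants decomposition $P\supset L$ of $S$ and a multicurve $Q$ that cuts each pair of pants into two hexagons. Then $P\cup Q$ cuts $S\setminus\CN(L)$ into $2|\chi(S)|$ hexagons. Extend this to a finite cell decomposition of $M$, and lift it to $\tilde M$. Let $X$ be obtained from $\tilde M$ by attaching a cone over each component of the preimage of $\CN(L)\cup T$.

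The group $G$ acts freely on the cells of $X$ of positive dimension, with finitely many orbits. The boundary of the sum of all oriented $3$-cells of $X$ consists of the hexagons and of the cones over the edges in the preimage of $\partial\CN(L)$. We call these cones \emph{side triangles}.

\begin{lemma}\label{cells}
One can assign, $\rho_n$-equivariantly, a $2$-current $Z_n(\tau)$ in $\Hp^3$ to each oriented $2$-cell $\tau$ of $X$ so that:
\begin{enumerate}[\rm(i)]
\item the masses $\|Z_n(\tau)\|$ are bounded by a constant $B$, and tend to $0$ for side triangles;
\item $Z_n(\partial\Delta)$ is a cycle for every $3$-cell $\Delta$;
\item if $\tau$ is a hexagon, $Z_n(\tau)$ is a positively oriented region of $\partial C_n$.
\end{enumerate}
Moreover, along a subsequence, there is a hexagon $\tau_0$ such that $Z_n(\tau_0)$ contains a disc of fixed radius $r$ that embeds in $\partial N_n$.
\end{lemma}

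\begin{proof}
Let $t_n$ be given by Lemma \ref{tub}(iii). Realize $P\setminus L_n$ and $t_n(Q)\setminus L_n$ by geodesics of $\partial N_n$, and cut off the cusps of $\partial N_n$ along horocycles of length $1/n$. This divides the surface into hexagons. Since $t_n$ is supported in $\CN(L)$, the inclusion of $S\setminus\CN(L)$ in $S$ is homotopic to a map that sends our hexagons onto these. We lift this map to define $Z_n$ on the hexagons of $X$. By (C2), their edges have curvature at most
\[
i(\lambda_n,P)+i(\lambda_n,t_nQ)+1/n,
\]
which is bounded.

Equivariantly, send the other vertices of $\tilde M$ to arbitrary points and its other edges to geodesic segments. Send each cone point of $X$ to a point of $\hat\C$ fixed by its stabilizer, which is abelian. A $2$-cell containing a cone point is sent to the cone from this ideal point over the opposite edge. Every remaining $2$-cell is sent to the cone over its boundary from one of its vertices. Then (ii) and (iii) hold, and the masses are bounded by (C4). By the second part of (C4), side triangles have mass at most $i(\lambda_n,L)+1/n$, which tends to $0$.

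With their ideal tips restored, the hexagons of $\partial N_n$ are convex polygons with at most six sides and average area $\pi$. One of them contains a triangle of area at least $\pi/4$, hence a disc of definite radius that misses the tips.
\end{proof}

\subsection{The volume argument}

\begin{proof}[Proof of Proposition \ref{index}]
Conjugate $\rho_n$ so that $o$ is the centre of the disc in $Z_n(\tau_0)$. The translates of this disc under $\Gamma_n$ are disjoint. By convexity, the area of $\partial C_n$ inside a ball is at most that of the bounding sphere. So boundedly many elements of $\Gamma_n$ move $o$ by less than $1$, and the injectivity radius at $o$ is bounded below. Pass to a thick limit.

By a diagonal argument, we may assume that $Z_n(\tau)$ converges weakly to a current $Z(\tau)$ for every $2$-cell $\tau$ of $X$. We may also assume that for every $g\in G$, either $\rho_n(g)$ converges or $d(o,\rho_n(g)o)\to\infty$. Elements of the first kind form a subgroup $H$. The limit $\rho:H\to\Gamma_\infty$ is faithful by the bound on the injectivity radius, and $Z$ is $\rho$-equivariant.

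Fix $\tau$, and let $g_1,\dots,g_k\in G$ lie in distinct cosets $Hg_j$. The points $\rho_n(g_j)^{-1}o$ diverge from one another, so the balls of radius $R$ about them are eventually disjoint. The mass of $Z_n(\tau)$ in the $j$-th ball equals the mass of $Z_n(g_j\tau)$ in the ball of radius $R$ about $o$. Letting $n$ and then $R$ tend to infinity, we get $\sum_j\|Z(g_j\tau)\|\leq B$. Therefore
\begin{equation}\label{sum}
\sum_{\tau\bmod H}\|Z(\tau)\|<\infty .
\end{equation}

For each $3$-cell $\Delta$, let $u_\Delta\in L^1(\Hp^3)$ be the filling of the cycle $Z(\partial\Delta)$ given by (C5). By uniqueness, these fillings are $\rho$-equivariant. By \eqref{sum}, the sum $u=\sum_\Delta u_\Delta$ defines an integrable function on $\Hp^3/\rho(H)$, and its boundary can be computed term by term. Interior cells cancel and side triangles have vanished, so
\[
\partial u=\sum_{\tau\text{ hexagon}}Z(\tau).
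\]
This current is supported in $\partial C_\infty$, so $u$ is locally constant elsewhere. Each component of $\Hp^3\setminus C_\infty$ contains a half-space that embeds in $M_\infty$, so $u$ vanishes there. Hence $u$ is a constant multiple of the characteristic function of $C_\infty$.

The constant is not zero. Indeed, by Lemma \ref{fat}, some ball lies in $C_n$ for all large $n$. Consider the unit radial vector field from its centre. On any bounded set, its outward normal component along $\partial C_n$ is bounded below by a positive number. Multiply it by a compactly supported cutoff $\geq0$ that vanishes near the centre and equals $1$ on our discs. Its flux through $Z_n(\tau)$ is then nonnegative for every hexagon $\tau$, and bounded away from $0$ for $\tau_0$. Thus $\partial u\neq0$.

It follows that $C_\infty/\rho(H)$ has finite volume. It covers $N_\infty$, which has positive volume. This proves (i), and shows that $N_\infty$ has finite volume.

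Let $\eps$ be less than the Margulis constant. We claim that $N_\infty$ meets the $\eps$-thick part of $M_\infty$ in a compact set. If not, there are thick points $x_j\in N_\infty$ such that the volume of $N_\infty$ within $\eps$ of $x_j$ tends to $0$. Approximate $x_j$ by a point of $N_{n_j}$, with $n_j$ large. These base points give a thick limit that contradicts Lemma \ref{fat}.

Now the ray from $o$ to a point $z\in\Lambda_\infty$ lies in $C_\infty$. Either it returns to the thick part at arbitrarily large times, or it ends in one component of the thin part. In both cases $z$ is a limit point of $\Gamma_\infty$. So $N_\infty$ is the convex core of $M_\infty$. It has nonempty interior and compact thick part, which gives (ii) by \cite{Bo}.
\end{proof}

\section{The topology of the limit}

We work in the limit given by Proposition \ref{index}. Let $K$ be the compact manifold obtained from $N_\infty^+$ by removing small open neighbourhoods of the cusps. Its boundary consists of $F=K\cap\partial N_\infty^+$, an annulus for each rank one cusp, and a torus for each rank two cusp. The complement of $K$ in $M_\infty$ is a product $\partial K\times(0,\infty)$ \cite{Ma}.

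The embedding $\psi_n|_K$ of \S\ref{s:geom} induces a homomorphism $q_n:\Gamma_\infty\to\Gamma_n$, with $q_n(\gamma)\to\gamma$ for all $\gamma$. Since $C_n\to C_\infty$, the surfaces $\partial N_n^+$ converge to $\partial N_\infty^+$ in the $C^1$ sense. So a small isotopy turns $\psi_n|_K$ into an embedding
\[
e_n:K\to N_n^+\subset M\qquad\text{with}\qquad e_n^{-1}(\partial M)=F .
\]
Let $\mu$ be the bending lamination of $\partial N_\infty$. A path in $\hat\C\setminus\Lambda_\infty$ from $z$ to $\gamma z$ is a limit of paths in $\Omega_n$ from $z$ to $q_n(\gamma)z$. Thus \eqref{roof} and semicontinuity give, for each closed curve $c\subset F$,
\begin{equation}\label{usc}
\limsup i(\lambda_n,e_n(c))\leq i(\mu,c).
\end{equation}

\begin{lemma}\label{homeo}
For large $n$, the embedding $e_n$ is isotopic to a homeomorphism $h_n:K\to M$ that agrees with it on $F$. All these homeomorphisms are homotopic.
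\end{lemma}

\begin{proof}
Let $A$ be the image under $e_n$ of one of the annuli, and let $g\in G$ represent its core. By \eqref{usc}, both components of $\partial A$ are eventually isotopic to straight curves. By Proposition \ref{straight}(i), the two boundary lines of the $g$-invariant lift of $A$ straighten to the same elevation. So $\partial A$ bounds an annulus $A'\subset S$ such that the torus $A\cup A'$ lifts to $\tilde M/\langle g\rangle$. The image in $G$ of the fundamental group of this torus is then exactly $\langle g\rangle$. As $M$ is irreducible, the torus bounds a solid torus whose fundamental group is generated by $g$. Thus $A$ is parallel to $A'$.

The image of a torus of $\partial K$ is not contained in a ball, because its group has nontrivial image under $q_n$. As $M$ is irreducible and atoroidal, it bounds a solid torus or is parallel to a component of $T$.

The regions cut off by these annuli and tori have abelian fundamental groups. None of them contains $e_n(K)$, since $q_n(\Gamma_\infty)$ is nonabelian for large $n$. So $M$ is the union of $e_n(K)$ and these regions, and $q_n$ is onto.

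The group $H$ is finitely generated, by Proposition \ref{index}. For a generator $h$, both $q_n(\rho(h))$ and $\rho_n(h)$ tend to $\rho(h)$, so they are eventually equal by the bound on the injectivity radius. Hence
\[
q_n\circ\rho=\rho_n|_H\qquad\text{for large }n.
\]
The kernel of $q_n$ therefore meets the finite index subgroup $\rho(H)$ trivially. It is finite, hence trivial. So no torus of $\partial K$ is filled by a solid torus, all the regions above are collars, and we obtain $h_n$ by absorbing them.

The isomorphisms $\rho_n^{-1}q_n:\Gamma_\infty\to G$ agree on $\rho(H)$. Since roots are unique in a torsion-free Kleinian group, they agree everywhere. As $M$ is aspherical, the $h_n$ are homotopic.
\end{proof}

\section{The isotopy classes}

When $S$ is compressible, homotopic homeomorphisms need not be isotopic. We use Waldhausen's theorem \cite[Theorem 7.1]{Wa}: a homeomorphism of a Haken manifold $M$ that is homotopic to the identity as a map of the pair $(M,\partial M)$ is isotopic to the identity.

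\begin{lemma}\label{isotopy}
For large $m$ and $n$, the homeomorphisms $h_m$ and $h_n$ are isotopic.
\end{lemma}

\begin{proof}
The length of $\mu$ has infimum zero on the Teichm\"uller space of $\partial N_\infty$. Take a metric in which $\mu$ is very short, and a pants decomposition whose curves have length at most the Bers constant in that metric. By the collar lemma, these curves satisfy $i(\mu,c)<\eta$. Adding the cores of the annuli, we get a pants decomposition $P'$ of the non-toral part of $\partial K$. By \eqref{usc}, for large $n$ all curves of $h_n(P')$ are isotopic to straight curves.

Set $\phi=h_nh_m^{-1}$, and let $P_m$ be the geodesic representative of $h_m(P')$. Isotope $\phi$ so that $\phi(P_m)$ is geodesic too. By Lemma \ref{homeo}, $\phi$ has a lift $\tilde\phi$ that commutes with $G$. If an elevation of $P_m$ is invariant under $g$, so is its image under $\tilde\phi$. By Proposition \ref{straight}(i), $\tilde\phi$ preserves every elevation of $P_m$, together with its orientation. Since $\phi$ preserves the orientation of $M$, it preserves each pair of pants and each of its boundary curves. We may thus assume that $\phi$ is the identity on $S\setminus\CN(P_m)$.

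On each lifted pair of pants, $\tilde\phi$ agrees with an element of $G$ that preserves all the adjacent elevations. There are at least two of these, so this element is trivial, again by Proposition \ref{straight}(i). The annuli of $\CN(P_m)$ lift to strips, and $\tilde\phi$ is the identity on both sides of each strip. So $\phi$ does not twist along them, and after an isotopy $\tilde\phi$ is the identity on $\tilde S$.

The planes covering $T$ have distinct stabilizers, so $\tilde\phi$ preserves each of them. These planes and $\tilde M$ are contractible. Hence $\tilde\phi$ is equivariantly homotopic to the identity as a map of $(\tilde M,\partial\tilde M)$, and Waldhausen's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{homeo} and \ref{isotopy}, there is a diffeomorphism $h:M_\infty\to\IM$ whose restriction to $K$ is isotopic to $\psi_n|_K$ for all large $n$. By Proposition \ref{index}(ii), it carries the metric of $M_\infty$ to a metric $\sigma_\infty\in\GF(M)$. The compact sets $K_j=K\cup(\partial K\times(0,j])$ exhaust $M_\infty$, and each shrinks into $K$ by an isotopy. So for fixed $j$ and large $n$, the embeddings $h|_{K_j}$ and $\psi_n|_{K_j}$ are isotopic. By isotopy extension, there are $j_n\to\infty$ and diffeomorphisms $\phi_n$ of $M$, isotopic to the identity, with $\phi_nh=\psi_n$ on $K_{j_n}$. Then $\phi_n^*\sigma_n\to\sigma_\infty$ on compact sets.

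We have shown that a sequence in $\GF(M)$ has a convergent subsequence whenever its image converges in $\CP(M)/\CR$. Let $Y\subset\CP(M)/\CR$ be compact. By first countability $Y$ is sequentially compact. Since $b_\CR$ is continuous and tubular limits are unique, $b_\CR^{-1}(Y)$ is sequentially compact as well. Finally, $\GF(M)$ is second countable, being the quotient of a second countable space of metrics by a group action. Hence $b_\CR^{-1}(Y)$ is compact.
\end{proof}

\end{document}
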